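\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\T}{^{\mathsf{T}}}
\newcommand{\ut}{\mathrm{u}}
\newcommand{\dt}{\mathrm{d}}
\newcommand{\Ptot}{P_{\mathrm{total}}}
\newcommand{\Pu}[1]{P_{\ut,#1}}
\newcommand{\Pd}[1]{P_{\dt,#1}}
\newcommand{\su}[1]{\sigma_{\ut,#1}^2}
\newcommand{\sd}[1]{\sigma_{\dt,#1}^2}
\newcommand{\LC}[1]{\Lambda_{\mathrm{C},#1}}
\newcommand{\LF}[1]{\Lambda_{\mathrm{F},#1}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Am}{\mathbf{A}}
\newcommand{\Bm}{\mathbf{B}}
\newcommand{\Cm}{\mathbf{C}}
\newcommand{\Hm}{\mathbf{H}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\Km}{\mathbf{K}}
\newcommand{\Xm}{\mathbf{X}}
\newcommand{\Ym}{\mathbf{Y}}
\newcommand{\Zm}{\mathbf{Z}}
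\newcommand{\bv}{\mathbf{b}}
\newcommand{\cv}{\mathbf{c}}
\newcommand{\dv}{\mathbf{d}}
\newcommand{\rv}{\mathbf{r}}
\newcommand{\sv}{\mathbf{s}}
\newcommand{\tv}{\mathbf{t}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\zv}{\mathbf{z}}
\newcommand{\zerov}{\mathbf{0}}
\newcommand{\lambdav}{\boldsymbol{\lambda}}
\newcommand{\muv}{\boldsymbol{\mu}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{A Short Proof of Uplink-Downlink Duality\\ for Integer-Forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a basestation that serves several users via integer-forcing, either over a Gaussian multiple-input multiple-output (MIMO) uplink or over the transposed downlink. He, Nazer, and Shamai showed that both links attain the same sum rates with the same total power. Their proof solves for dual powers that reproduce every effective signal-to-interference-plus-noise ratio (SINR), and relies on the theory of M-matrices. This paper gives a simpler proof, in which the dual powers are proportional to the reciprocals of the effective noise variances. The sum rates are then compared by a single application of the inequality of arithmetic and geometric means. The coding theorems for both links are derived from one triangular matrix, without linear labelings or signal levels. Finally, the paper recovers the uniqueness of the SINR-matching powers and covers rate tuples with zero entries, for which those powers can lose sum rate.
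\end{abstract}

\section{Introduction}

Under a total power constraint, the Gaussian MIMO multiple-access channel has the same capacity region as the broadcast channel obtained by transposing it~\cite{vjg03,vt03,wss06}. Linear transceivers obey a similar principle: uplink equalizers can be reused as downlink beamformers, and conversely, at no cost in rate or total power~\cite{vt03}. Integer-forcing generalizes linear transceivers by asking each decoder for an integer-linear combination of lattice codewords. The integer matrix is undone after decoding on the uplink~\cite{zneg14} and before encoding on the downlink~\cite{hc13}.

He, Nazer, and Shamai proved that integer-forcing satisfies duality for the sum rate~\cite[Theorem 2]{hns18}. Their proof has two parts. The first is a power transformation. It expresses equality of the effective SINRs as a linear system, shows that the solution is non-negative by combining a characterization of M-matrices~\cite{plemmons77} with a comparison of spectra, and checks the total power through a chain of identities for matrix inverses. The second is a downlink coding theorem for unequal powers. It labels lattice points by vectors over a finite field, divides the labels into signal levels, and inverts a different submatrix on each group of levels.

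Here, we simplify both parts. A sum rate depends on the \emph{product} of the SINRs, so there is no need to match them individually. Whenever the two links use the same total power, their codeword powers $P$ and effective noise variances $\sigma^2$ satisfy
\[
\sum_{\ell} \Pu{\ell}\,\sd{\ell} = \sum_{m} \Pd{m}\,\su{m}\ .
\]
Choosing $\Pd{m}$ proportional to $1/\su{m}$ makes all the terms on the right equal. By the inequality of arithmetic and geometric means (AM-GM), their product is at least the product of the terms on the left. For positive rates, this is the required comparison of sum rates. As for the coding theorem, we work directly with lattice cosets. The downlink encoder then becomes a single recursion, whose coefficients come from the same triangular matrix that the uplink decoder uses.

Apart from elementary linear algebra and probability, we use two outside facts: the existence of good nested lattices~\cite{oe16} and the Crypto Lemma. Both are also used in~\cite{hns18}. No result of~\cite{hns18} is assumed.

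\subsection{Related Work}

The standard proofs of SINR duality compare spectral radii or use Lagrangian duality; see~\cite[Section I-A]{llpy21} for a survey. The identity displayed above is of the kind used for mean-squared error duality, where one scaling factor suffices to transfer the sum of the errors between links~\cite{hju09,bcv11}. Weighting errors by their reciprocals is a familiar device in sum-rate optimization~\cite{cacc08}, and the dual link algorithm~\cite{lycll16} alternates closed-form updates between a Gaussian interference network and its reverse. Our choice of powers can be viewed as one step of Sinkhorn's matrix scaling~\cite{sinkhorn64}. Recently, Qin \emph{et al.}~\cite{qin26} used a reciprocal iteration to optimize the diagonal scaling of an integer-forcing precoder. To our knowledge, these ideas have not been used to prove integer-forcing duality. Our argument for uniqueness is the usual one for column diagonally dominant systems, as in~\cite{hju09}, and our treatment of zero rates rests on the optimality of greedy bases~\cite{gale68}.

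On the coding side, our uplink decoder is the algebraic successive cancellation of Ordentlich, Erez, and Nazer~\cite{oen14}, which was extended to unequal powers in~\cite{ncnc16}. Pre-inversion of the messages is due to Hong and Caire~\cite{hc13}, and Silva \emph{et al.}~\cite{spfa17} give a concise account for equal powers. Cancelling the effect of unequal shaping lattices in order of increasing power is an idea of~\cite{hns18}. We implement it by a recursion in the style of Tomlinson-Harashima precoding~\cite{tomlinson71,hm72}.

\subsection{Paper Organization}

Section~\ref{s:problem} describes the channels and Section~\ref{s:overview} states the duality theorem. Section~\ref{s:lattice} collects the lattice facts, which are applied to the uplink and downlink in Sections~\ref{s:uplink} and~\ref{s:downlink}. Section~\ref{s:duality} proves duality, and can be read directly after Section~\ref{s:overview}. Section~\ref{s:conclusion} concludes, and the Appendix deals with a degenerate case.

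\subsection{Notation}

Vectors and matrices are in boldface. Logarithms are to base $2$, $\log^+ x=\max(0,\log x)$, and $[i]=\{1,\ldots,i\}$. The submatrix of $\Am$ with row set $T$ and column set $S$ is $\Am[T,S]$. The subscripts $\ut$ and $\dt$ mark the uplink and downlink. Sums without a stated range are over $[L]$.

\section{Problem Statement}\label{s:problem}

A basestation with $N$ antennas communicates with $L$ users over $n$ channel uses. User $\ell$ has $M_\ell$ antennas and channel matrix $\Hm_\ell\in\RR^{N\times M_\ell}$, and we set $\Hm=[\Hm_1\ \cdots\ \Hm_L]$. The messages are independent and uniform, and all noise entries are i.i.d.\ standard Gaussian.

\noindent\textbf{Uplink Channel.} User $\ell$ maps its message to $\Xm_{\ut,\ell}\in\RR^{M_\ell\times n}$. The basestation must recover every message from $\Ym_\ut=\sum_\ell \Hm_\ell\Xm_{\ut,\ell}+\Zm_\ut$.

\noindent\textbf{Downlink Channel.} The basestation maps all the messages to $\Xm_\dt\in\RR^{N\times n}$. User $\ell$ must recover its own message from $\Ym_{\dt,\ell}=\Hm_\ell\T\Xm_\dt+\Zm_{\dt,\ell}$.

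On either link, the expected total transmitted energy may not exceed $n\Ptot$, where $\Ptot>0$. A rate tuple is \emph{achievable} if it can be approached by codes with arbitrarily small error probability.

\section{Overview of Main Results}\label{s:overview}

\subsection{Integer-Forcing Architectures}

Fix a nonsingular matrix $\Am=\{a_{m,\ell}\}\in\ZZ^{L\times L}$ and vectors $\bv_m\in\RR^N$ and $\cv_\ell\in\RR^{M_\ell}$ for $m,\ell\in[L]$. Let $\Bm$ have rows $\bv_m\T$, and let $\Cm$ be block diagonal with blocks $\cv_\ell$. The uplink uses beamformer $\Cm$, equalizer $\Bm$, and integer matrix $\Am$. The downlink uses beamformer $\Bm\T$, equalizer $\Cm\T$, and integer matrix $\Am\T$. Both links therefore see the same approximation errors
\[
e_{m,\ell}=\bv_m\T\Hm_\ell\cv_\ell-a_{m,\ell}\ .
\]
We take every $\bv_m$ and $\cv_\ell$ to be nonzero, as does the proof in~\cite{hns18}, which divides by their norms. The Appendix removes this assumption.

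\noindent\textbf{Uplink Channel.} User $\ell$ sends $\cv_\ell\sv_\ell\T$, where the codeword $\sv_\ell\in\RR^n$ has power $\Pu{\ell}\ge0$. The total power is $\sum_\ell\|\cv_\ell\|^2\Pu{\ell}$. The $m$th equalizer outputs
\[
\Ym_\ut\T\bv_m=\sum_\ell a_{m,\ell}\sv_\ell+\zv_{\ut,m}\ ,\qquad \zv_{\ut,m}=\Zm_\ut\T\bv_m+\sum_\ell e_{m,\ell}\sv_\ell\ ,
\]
and its effective noise variance is
\begin{equation}\label{e:su}
\su{m}=\|\bv_m\|^2+\sum_\ell e_{m,\ell}^2\Pu{\ell}\ .
\end{equation}

\noindent\textbf{Downlink Channel.} The basestation sends $\sum_m\bv_m\sv_m\T$, where the codeword $\sv_m$ has power $\Pd{m}\ge0$. The total power is $\sum_m\|\bv_m\|^2\Pd{m}$. User $\ell$ forms
\[
\Ym_{\dt,\ell}\T\cv_\ell=\sum_m a_{m,\ell}\sv_m+\zv_{\dt,\ell}\ ,\qquad \zv_{\dt,\ell}=\Zm_{\dt,\ell}\T\cv_\ell+\sum_m e_{m,\ell}\sv_m\ ,
\]
and its effective noise variance is
\begin{equation}\label{e:sd}
\sd{\ell}=\|\cv_\ell\|^2+\sum_m e_{m,\ell}^2\Pd{m}\ .
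\end{equation}

\noindent\textbf{Rates.} On both links, the columns of $\Am$ correspond to users. Its rows correspond to equalizers on the uplink and to codewords on the downlink. Assign weights $x_m$ to the rows and $y_\ell$ to the columns by
\[
x_m=1/\su{m},\quad y_\ell=\Pu{\ell}\quad\text{(uplink)},\qquad\qquad x_m=\Pd{m},\quad y_\ell=1/\sd{\ell}\quad\text{(downlink)}.
\]

\begin{definition}\label{d:admissible}
A bijection $\theta$ from rows to columns is an \emph{admissible pairing} if the rows can be numbered so that $x_1\ge\cdots\ge x_L$ and $\Am[[i],\theta([i])]$ is nonsingular for every $i$. The associated \emph{integer-forcing rates} are
\[
R_{\theta(m)}=\tfrac12\log^+\big(x_m\,y_{\theta(m)}\big)\ ,\qquad m\in[L]\ .
\]
\end{definition}

These are the rates of~\cite[Theorems 5 and 6]{hns18}, with the reindexing allowed there made explicit. An admissible pairing exists for any nonsingular matrix and any ordering of its rows: pair the last row with a column whose cofactor is nonzero, delete both, and repeat.

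\subsection{Uplink-Downlink Duality}

\begin{theorem}[{\cite[Theorem 2]{hns18}}]\label{t:duality}
Fix uplink powers with total power $\Ptot$ and an admissible pairing, with rates $R_{\ut,1},\ldots,R_{\ut,L}$.
\begin{itemize}
\item[(a)] There are downlink powers with total power $\Ptot$ and an admissible pairing whose rates are achievable via integer-forcing and satisfy
\begin{equation}\label{e:goal}
\sum_\ell R_{\dt,\ell}\ge\sum_\ell R_{\ut,\ell}\ .
\end{equation}
\item[(b)] Suppose that all uplink rates are positive, and number the rows so that the uplink pairing is the identity. Then exactly one choice of downlink powers matches the effective SINRs,
\begin{equation}\label{e:match}
\Pd{\ell}/\sd{\ell}=\Pu{\ell}/\su{\ell}\ ,\qquad \ell\in[L]\ .
\end{equation}
This choice has total power $\Ptot$ and satisfies~\eqref{e:goal} under every admissible pairing.
\end{itemize}
Both statements remain true with the uplink and downlink exchanged.
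\end{theorem}

\begin{remark}
The statement in~\cite{hns18} speaks of a unique power matrix. Part (b) gives the sense in which uniqueness is proved there~\cite[Lemma 4]{hns18}. The sum-rate requirement alone does not determine the powers. For instance, if $\Hm,\Am,\Bm,\Cm$ are $2\times2$ identity matrices and the uplink powers are $(2,6)$, then the downlink powers $(2,6)$ and $(4,4)$ both satisfy (a).
\end{remark}

\section{Nested Lattice Codes}\label{s:lattice}

\subsection{Lattice Properties}

For a lattice $\Lambda\subset\RR^n$, let $Q_\Lambda$ be the nearest neighbor quantizer and let $[\rv]\bmod\Lambda=\rv-Q_\Lambda(\rv)$. The second moment of $\Lambda$ is the power per dimension of a vector that is uniform on its Voronoi region. We use the Crypto Lemma~\cite[Ch.~4.1]{zamir} in the following form. If $\dv$ is uniform on the Voronoi region and independent of $U$, and $\rv$ is a function of $U$, then $[\rv+\dv]\bmod\Lambda$ is also uniform on the Voronoi region and independent of $U$.

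\begin{theorem}[Ordentlich and Erez {\cite[Theorem 2 and Sections IV, VI]{oe16}}]\label{t:lattice}
Fix a finite set of positive numbers. For all large $n$, there are a prime $p$ and a lattice $\Lambda(v)\subset\RR^n$ for each $v$ in the set, such that $p\to\infty$ with $n$ and the following hold.
\begin{itemize}
\item[(a)] $\Lambda(v)\subseteq\Lambda(w)$ for $v\ge w$, and $p\Lambda(w)\subseteq\Lambda(v)$ for all $v,w$.
\item[(b)] The second moment of $\Lambda(v)$ tends to $v$, and $\frac1n\log|\Lambda(w)/\Lambda(v)|\to\frac12\log(v/w)$ for $v\ge w$.
\item[(c)] Let $\zv$ be a linear combination, with fixed coefficients, of independent vectors that are either standard Gaussian or uniform on the Voronoi region of one of these lattices. If $\lim\frac1n\mathbb{E}\|\zv\|^2<v$, then $\mathbb{P}\big(Q_{\Lambda(v)}(\zv)\ne\zerov\big)\to0$.
\end{itemize}
\end{theorem}

The second inclusion in (a) holds because all the lattices in~\cite{oe16} lie between $\gamma\ZZ^n$ and $\gamma p^{-1}\ZZ^n$ for a common $\gamma>0$.

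\subsection{Codebooks for Both Links}\label{s:codebooks}

Consider either link, with total power $\Ptot$ and an admissible pairing. Number the rows as in Definition~\ref{d:admissible}, and the users so that the pairing is the identity. The leading principal minors of $\Am$ are then nonzero, and remain so modulo $p$ for large $n$. Gaussian elimination modulo $p$ gives a lower unitriangular integer matrix $\Km=\{k_{m,i}\}$ with
\begin{equation}\label{e:K}
(\Km\Am)_{m,\ell}\equiv0\pmod p\qquad\text{for }\ell<m\ .
\end{equation}

Let $P_\ell$ and $\sigma_\ell^2$ be the powers and effective noise variances of the link. For a small $\delta>0$, define fine lattices $\LF{\ell}=\Lambda(\sigma_\ell^2+\delta)$ and, when $P_\ell>0$, coarse lattices $\LC{\ell}=\Lambda((1-\delta)P_\ell)$. Call user $\ell$ \emph{active} if $P_\ell>\sigma_\ell^2$. In that case $\LC{\ell}\subseteq\LF{\ell}$ for small $\delta$, and we take the user's message to be a coset $\tv_\ell+\LC{\ell}$ with $\tv_\ell\in\LF{\ell}$. By Theorem~\ref{t:lattice}(b), its rate tends to $\frac12\log(P_\ell/\sigma_\ell^2)$ as $n\to\infty$ and then $\delta\to0$. For the other users, set $\tv_\ell=\zerov$. The dithers $\dv_\ell$ are independent, with $\dv_\ell$ uniform on the Voronoi region of $\LC{\ell}$.

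In both schemes below, the codewords that are not switched off will be independent and uniform on the Voronoi regions of their coarse lattices. It follows that the expected total power is at most $(1-\delta/2)\Ptot$ for large $n$. It also follows, by Theorem~\ref{t:lattice}(c), that with probability tending to one
\begin{equation}\label{e:noise}
Q_{\LF{\ell}}(\zv_\ell)=\zerov\qquad\text{for all }\ell\ ,
\end{equation}
where $\zv_\ell$ is the $\ell$th effective noise. We will check that~\eqref{e:noise} implies correct decoding. The dithers can then be fixed. Indeed, by Markov's inequality, a random choice of dithers meets the power constraint with probability at least $\delta/2$, and it yields error probability above any given $\epsilon>0$ with probability tending to zero.

\section{Uplink Integer-Forcing Architecture}\label{s:uplink}

Here $\su{1}\le\cdots\le\su{L}$, so $\LF{1}\supseteq\cdots\supseteq\LF{L}$.

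\noindent\textbf{Encoding:} An active user forms $\sv_\ell=[\tv_\ell+\dv_\ell]\bmod\LC{\ell}$, so that $\lambdav_\ell=\sv_\ell-\dv_\ell$ lies in $\tv_\ell+\LC{\ell}$. For the other users, set $\sv_\ell=\dv_\ell=\lambdav_\ell=\zerov$. In either case, $\lambdav_\ell\in\LF{\ell}$.

\noindent\textbf{Decoding:} Removing the dithers from the $m$th equalizer output leaves $\muv_m+\zv_{\ut,m}$, where $\muv_m=\sum_\ell a_{m,\ell}\lambdav_\ell$. The basestation decodes $\muv_1,\ldots,\muv_L$ in order and then applies $\Am^{-1}$ to obtain the $\lambdav_\ell$.

\begin{theorem}[{\cite{ncnc16}}]\label{t:uplink}
The uplink rates of any admissible pairing are achievable.
\end{theorem}

\begin{IEEEproof}
The active codewords are independent and uniform by the Crypto Lemma. Next,
\[
\muv_m+\sum_{i<m}k_{m,i}\muv_i=\sum_\ell(\Km\Am)_{m,\ell}\lambdav_\ell\in\LF{m}\ ,
\]
since the terms with $\ell\ge m$ lie in $\LF{m}$ by nesting, and the others do by~\eqref{e:K} and Theorem~\ref{t:lattice}(a). Thus, once $\muv_1,\ldots,\muv_{m-1}$ are known, $\muv_m$ lies in a known coset of $\LF{m}$. Under~\eqref{e:noise}, it is recovered by quantizing onto that coset.
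\end{IEEEproof}

\section{Downlink Integer-Forcing Architecture}\label{s:downlink}

Here $\Pd{1}\ge\cdots\ge\Pd{L}$. Codewords of power zero come last and are paired with users of rate zero. We switch them off and replace $\Am$ by the leading principal submatrix that remains. Thus, we may assume that all powers are positive, so $\LC{1}\subseteq\cdots\subseteq\LC{L}$. Let $\bar{\Am}=\{\bar a_{j,m}\}$ be an integer matrix with $\bar{\Am}\Am\equiv\Id\pmod p$.

\noindent\textbf{Encoding:} For $m=L,L-1,\ldots,1$, the basestation computes
\begin{equation}\label{e:encoder}
\rv_m=\sum_j\bar a_{j,m}\tv_j+\sum_{i>m}k_{i,m}\vv_i\ ,\qquad
\vv_m=-Q_{\LC{m}}(\rv_m+\dv_m)\ ,\qquad
\sv_m=\rv_m+\dv_m+\vv_m\ .
\end{equation}

\noindent\textbf{Decoding:} After removing the dithers, user $\ell$ holds $\muv_\ell+\zv_{\dt,\ell}$, where $\muv_\ell=\sum_m a_{m,\ell}(\rv_m+\vv_m)$. An active user quantizes onto $\LF{\ell}$ and outputs the resulting coset of $\LC{\ell}$.

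\begin{theorem}[{\cite{hns18}}]\label{t:downlink}
The downlink rates of any admissible pairing are achievable.
\end{theorem}

\begin{IEEEproof}
We have $\sv_m=[\rv_m+\dv_m]\bmod\LC{m}$. The messages and $\dv_{m+1},\ldots,\dv_L$ determine both $\rv_m$ and $\sv_{m+1},\ldots,\sv_L$, so the codewords are independent and uniform by the Crypto Lemma. Since $\Km$ is lower unitriangular, \eqref{e:encoder} gives
\[
\muv_\ell=\sum_j(\bar{\Am}\Am)_{j,\ell}\tv_j+\sum_i(\Km\Am)_{i,\ell}\vv_i\ .
\]
By Theorem~\ref{t:lattice}(a), the first sum equals $\tv_\ell$ modulo $\LC{\ell}$. In the second sum, the terms with $i\le\ell$ lie in $\LC{\ell}$ by nesting, and the others do by~\eqref{e:K} and Theorem~\ref{t:lattice}(a). Hence $\muv_\ell\in\tv_\ell+\LC{\ell}$. For an active user this coset is contained in $\LF{\ell}$, so~\eqref{e:noise} implies correct decoding.
\end{IEEEproof}

\section{Uplink-Downlink Duality}\label{s:duality}

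By Theorems~\ref{t:uplink} and~\ref{t:downlink}, it remains to compare rate expressions. Multiply~\eqref{e:su} by $\Pd{m}$ and~\eqref{e:sd} by $\Pu{\ell}$, and sum each over its index. The same double sum $\sum_{m,\ell}e_{m,\ell}^2\Pd{m}\Pu{\ell}$ appears in both. Subtracting gives
\begin{equation}\label{e:identity}
\sum_m\Pd{m}\,\su{m}-\sum_\ell\Pu{\ell}\,\sd{\ell}=\sum_m\|\bv_m\|^2\Pd{m}-\sum_\ell\|\cv_\ell\|^2\Pu{\ell}\ .
\end{equation}
The right side is the total downlink power minus the total uplink power.

For a row set $T$ and a column set $S$ of equal size, define
\[
\Gamma_\ut(T,S)=\frac{\prod_{\ell\in S}\Pu{\ell}}{\prod_{m\in T}\su{m}}\ ,\qquad\qquad
\Gamma_\dt(T,S)=\frac{\prod_{m\in T}\Pd{m}}{\prod_{\ell\in S}\sd{\ell}}\ .
\]
On either link and under any pairing,
\begin{equation}\label{e:sumrate}
\sum_\ell R_\ell\ge\tfrac12\log\Gamma([L],[L])\ ,\qquad\text{with equality if all rates are positive.}
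\end{equation}

\subsection{Reciprocal Powers}

\begin{lemma}\label{l:reciprocal}
Fix uplink powers with total power $\Ptot$, and let $|T|=|S|=k\ge1$. Set
\[
\Pd{m}=\begin{cases}\alpha/\su{m}&m\in T,\\ 0&m\notin T,\end{cases}
\qquad\text{where}\qquad
\alpha=\frac{\Ptot}{\sum_{m\in T}\|\bv_m\|^2/\su{m}}\ .
\]
Then the total downlink power is $\Ptot$ and $\Gamma_\dt(T,S)\ge\Gamma_\ut(T,S)$.
\end{lemma}

\begin{IEEEproof}
The total power is $\Ptot$ by the choice of $\alpha$. Therefore, \eqref{e:identity} gives $\sum_\ell\Pu{\ell}\,\sd{\ell}=k\alpha$. By AM-GM,
\[
\prod_{\ell\in S}\Pu{\ell}\,\sd{\ell}\ \le\ \bigg(\frac1k\sum_{\ell\in S}\Pu{\ell}\,\sd{\ell}\bigg)^{k}\ \le\ \alpha^k\ =\ \prod_{m\in T}\Pd{m}\,\su{m}\ ,
\]
which rearranges to the claim.
\end{IEEEproof}

Taking $T=S=[L]$ and applying~\eqref{e:sumrate} proves Theorem~\ref{t:duality}(a) when all uplink rates are positive. This is the case treated in~\cite{hns18}. For this choice, the downlink row weights are proportional to the uplink row weights, so the uplink pairing itself stays admissible.

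\subsection{Zero Rates}

Call $(T,S)$ \emph{nonsingular} if $\Am[T,S]$ is square and nonsingular. We include the empty pair, for which $\Gamma=1$. The next lemma tells us which sets to use in Lemma~\ref{l:reciprocal} when some rates vanish.

\begin{lemma}\label{l:minors}
On either link, for fixed powers, the largest sum rate over admissible pairings equals the maximum of $\frac12\log\Gamma(T,S)$ over nonsingular pairs $(T,S)$.
\end{lemma}

\begin{IEEEproof}
On both links, $\Gamma(T,S)=\prod_{m\in T}x_m\prod_{\ell\in S}y_\ell$. Number the rows so that $x_1\ge\cdots\ge x_L$, breaking ties in any way. For a column set $S$, let $G$ index the rows of $\Am[[L],S]$ that are not linear combinations of earlier rows. Then $(G,S)$ is nonsingular and $|G\cap[i]|=\rank\Am[[i],S]$. Suppose that $|T|=|S|$ and
\begin{equation}\label{e:rank}
|T\cap[i]|\le\rank\Am[[i],S]\qquad\text{for all }i\ .
\end{equation}
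Then, for each $j$, the $j$th element of $G$ comes no later than the $j$th element of $T$, so $\Gamma(T,S)\le\Gamma(G,S)$.

Given an admissible $\theta$, use its numbering of the rows, and let $T=\{m:x_my_{\theta(m)}>1\}$ and $S=\theta(T)$. The columns of $\Am[[i],\theta([i])]$ are independent and $|T\cap[i]|$ of them belong to $S$, so~\eqref{e:rank} holds. The sum rate is $\frac12\log\Gamma(T,S)\le\frac12\log\Gamma(G,S)$.

Conversely, any nonsingular $(T,S)$ satisfies~\eqref{e:rank}. It suffices to find an admissible $\theta$ with $\theta(G)=S$, since its sum rate is at least $\frac12\log\Gamma(G,S)$. From each row outside $G$, subtract a combination of earlier rows that clears its entries in $S$. This changes no minor with row set $[i]$. The new matrix is block triangular, with nonsingular diagonal blocks indexed by $(G,S)$ and $(G^c,S^c)$. Choose an admissible pairing for each block, keeping the row order, and let $\theta$ be their union. Up to sign, $\det\Am[[i],\theta([i])]$ is the product of a nonzero minor from each block, so $\theta$ is admissible.
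\end{IEEEproof}

\smallskip
\noindent\textit{Proof of Theorem~\ref{t:duality}(a):} If the uplink sum rate is zero, any downlink powers with total power $\Ptot$ will do. Otherwise, Lemma~\ref{l:minors} gives a nonempty nonsingular pair with $\sum_\ell R_{\ut,\ell}\le\frac12\log\Gamma_\ut(T,S)$. Choose the downlink powers by Lemma~\ref{l:reciprocal}. By Lemma~\ref{l:minors} again, some admissible downlink pairing has sum rate at least $\frac12\log\Gamma_\dt(T,S)\ge\frac12\log\Gamma_\ut(T,S)$. Its rates are achievable by Theorem~\ref{t:downlink}. \hfill$\blacksquare$

\begin{example}
Matching the SINRs can lose sum rate if some rate is zero. Let $\Am=\left[\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right]$, $\Bm=\Id$, $\Cm=\diag(2,1)$, and $\Hm=\Am\Cm^{-1}$. The effective noise variances are $(1,1)$ on the uplink and $(4,1)$ on the downlink. With uplink powers $(\frac12,4)$, the identity pairing gives sum rate $1$. The downlink powers satisfying~\eqref{e:match} are $(2,4)$. Their only admissible pairing is the transposition, which gives sum rate $\frac12$. The proof above selects $T=\{1\}$, $S=\{2\}$, and downlink powers $(6,0)$, for a sum rate of $\frac12\log6$.
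\end{example}

\subsection{Uniqueness of the Matching Powers}

\noindent\textit{Proof of Theorem~\ref{t:duality}(b):} With $q_\ell=\Pd{\ell}$, condition~\eqref{e:match} is the square linear system
\begin{equation}\label{e:system}
\su{\ell}\,q_\ell=\Pu{\ell}\Big(\|\cv_\ell\|^2+\sum_m e_{m,\ell}^2q_m\Big)\ ,\qquad \ell\in[L]\ .
\end{equation}
Suppose that non-negative numbers $w_1,\ldots,w_L$ satisfy
\begin{equation}\label{e:sub}
\su{\ell}\,w_\ell\le\Pu{\ell}\sum_m e_{m,\ell}^2w_m\ ,\qquad \ell\in[L]\ .
\end{equation}
Summing over $\ell$ and using~\eqref{e:su} gives $\sum_m\|\bv_m\|^2w_m\le0$, so every $w_m$ is zero. The absolute values of any solution of the homogeneous version of~\eqref{e:system} satisfy~\eqref{e:sub}. Hence~\eqref{e:system} has exactly one real solution. Its negative part $w_\ell=\max(-q_\ell,0)$ also satisfies~\eqref{e:sub}, so $q_\ell\ge0$, and then $q_\ell>0$ by~\eqref{e:system}.

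For this solution $\Pd{\ell}\,\su{\ell}=\Pu{\ell}\,\sd{\ell}$ for all $\ell$. Summing and using~\eqref{e:identity} shows that the total powers agree. Multiplying shows that $\Gamma_\dt([L],[L])=\Gamma_\ut([L],[L])$, and~\eqref{e:goal} follows from~\eqref{e:sumrate}. \hfill$\blacksquare$

\smallskip
\noindent\textit{From the downlink to the uplink:} Exchange $\ut$ with $\dt$, rows with columns, and the vectors $\bv$ with the vectors $\cv$. This interchanges~\eqref{e:su} with~\eqref{e:sd}, and $\Gamma_\ut$ with $\Gamma_\dt$, and it preserves nonsingularity. The proofs of (a) and (b) involve pairings only through~\eqref{e:sumrate} and Lemma~\ref{l:minors}, which hold on both links. They therefore apply in this direction too, with Theorem~\ref{t:uplink} in place of Theorem~\ref{t:downlink}. \hfill$\blacksquare$

\section{Conclusion}\label{s:conclusion}

We have derived sum-rate duality for integer-forcing from the identity~\eqref{e:identity} and AM-GM, with dual powers given in closed form. One triangular matrix supplies both the uplink decoder and the downlink encoder. The reciprocal powers do not preserve individual rates. However, when all rates are positive, they carry the uplink ordering over to the downlink. A natural question is whether this helps to extend duality to integer-forcing with successive cancellation and dirty-paper coding, where~\cite{hns18} identifies incompatible orderings as the obstacle.

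\appendices
\section{Zero Beamforming or Equalization Vectors}

We now assume only that $\Bm\ne\zerov$ and $\Cm\ne\zerov$, which is necessary for both links to have total power $\Ptot$. We set $1/0=\infty$ and $0\cdot\infty=0$, so that zero power means zero rate. The coding schemes need no change. Neither does Lemma~\ref{l:minors}, since products remain monotone on $[0,\infty]$. If $\bv_m=\zerov$ or $\cv_\ell=\zerov$, then $e_{m,\ell}=-a_{m,\ell}$ is an integer, and so
\begin{equation}\label{e:zero}
a_{m,\ell}\ne0\quad\Longrightarrow\quad\su{m}\ge\Pu{\ell}\ \text{ and }\ \sd{\ell}\ge\Pd{m}\ .
\end{equation}
The arguments below start from the uplink. The other direction follows by the same exchange as before.

\noindent\textbf{Part (a).} The chosen pair has $\Gamma_\ut(T,S)>1$, so $\Pu{\ell}>0$ on $S$. A nonzero term of $\det\Am[T,S]$ gives a bijection $\pi:T\to S$ with $a_{m,\pi(m)}\ne0$. By~\eqref{e:su} and~\eqref{e:zero}, $\su{m}>0$ on $T$. Moreover, $\bv_m\ne\zerov$ for some $m\in T$, since otherwise~\eqref{e:zero} would give $\Gamma_\ut(T,S)\le1$. Thus $\alpha$ is well defined and positive. Then $\sd{\ell}>0$ on $S$ by~\eqref{e:sd} and~\eqref{e:zero}, and the proof of Lemma~\ref{l:reciprocal} applies.

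\noindent\textbf{Part (b).} Here $\Pu{m}>\su{m}$ for all $m$, and $\su{m}>0$ by~\eqref{e:su} and~\eqref{e:zero}. Two steps of the proof used nonzero vectors.

First, suppose that a non-negative solution of~\eqref{e:sub} has nonempty support $W$. Summing shows that $\bv_m=\zerov$ on $W$ and that~\eqref{e:sub} holds with equality. Hence $a_{m,\ell}=0$ for $m\in W$ and $\ell\notin W$. Take $m\in W$ with the smallest $\Pu{m}$, and any $\ell$ with $a_{m,\ell}\ne0$. Then $\ell\in W$, and~\eqref{e:zero} gives $\su{m}\ge\Pu{\ell}\ge\Pu{m}$, a contradiction.

Second, suppose that $W=\{\ell:q_\ell=0\}$ is nonempty. By~\eqref{e:system}, $\cv_\ell=\zerov$ on $W$, and $a_{m,\ell}=0$ for $\ell\in W$ and $m\notin W$. Take $\ell\in W$ with the largest $\Pu{\ell}$, and any $m$ with $a_{m,\ell}\ne0$. Then $m\in W$, and again $\su{m}\ge\Pu{\ell}\ge\Pu{m}$, a contradiction. So all $q_\ell$, and hence all $\sd{\ell}$, are positive, and the rest of the proof is unchanged.

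\end{document}
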